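# Sharp query complexity of sampling the continuous random energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho proved that the Gibbs measure of the continuous random energy model can be sampled with Kullback–Leibler error $o(N)$ in polynomial time if and only if $\beta\le\beta_G$. We determine the exact exponential cost for $\beta>\beta_G$, and the optimal error for every exponential query budget. For $\beta_{\min}<\beta\le\beta_G$, we show that the optimal polynomial-time error has order $N/\log^2N$. For total variation we find three phases: a polynomial phase and an exponential phase, each with its exact exponent, and an intermediate phase. For uniformly concave covariance, the cost in the intermediate phase is $\exp\Theta(N^{1/3}\log^{2/3}N)$. These results answer questions of Ho and of Lee and Wu.

## 1. Introduction

### The model

Let $a:[0,1]\to[0,\infty)$ be bounded and measurable with $\int a=1$. Put $A(t)=\int_0^ta$. Let $\hat A$ be the concave hull of $A$, and $\hat a$ its derivative.

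Each non-root vertex $u$ of the binary tree of depth $N$ carries an independent increment $Y_u\sim\mathcal N(0,a_{|u|})$, where
$$a_k=N\big(A(k/N)-A((k-1)/N)\big).$$
Let $X_u$ be the sum of the increments from the root to $u$. This is the continuous random energy model (CREM) [2]. Its Gibbs measure on the leaves is $\mu(v)=e^{\beta X_v}/Z$, and its free energy is $F_\beta=\lim N^{-1}\mathbb E\log Z$. Set
$$\kappa=\sqrt{2\log2},\qquad \bar a=\operatorname{ess\,sup}a,\qquad \beta_{\min}=\frac{\kappa}{\sqrt{\bar a}},\qquad \beta_G=\frac{\kappa}{\operatorname{ess\,sup}_{\{A<\hat A\}}\sqrt a},$$
with $\beta_G=\infty$ for concave $A$.

Algorithms are as in [1, 6]. A randomized algorithm adaptively queries the values $X_u$ at arbitrary vertices and outputs a queried leaf. Its running time is its number of queries. We write $\nu$ for the law of its output given $X$. Fix $\delta\in(0,1)$ and define:

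- $\mathrm{KL}_N(Q)$, the infimum of $\mathbb E\,\mathrm{KL}(\nu\|\mu)$ over algorithms making at most $Q$ queries;
- $Q_N$, the least query budget with which $\mathbb E\,\mathrm{TV}(\nu,\mu)\le\delta$ can be achieved.

### Best previous results

- **Ho [6].** For $\beta\le\beta_G$, one has $\mathrm{KL}_N(N^{1+\varepsilon})=o(N)$. For $\beta>\beta_G$, error $o(N)$ requires $e^{\gamma N}$ queries for some unspecified $\gamma>0$. Ho asks whether error $o(N^\alpha)$ with $\alpha<1$ is achievable.
- **Lee and Wu [8].** For $\beta<\beta_{\min}$, one has $Q_N\le N^{O(1/(\beta_{\min}-\beta))}$. They ask whether efficient sampling in total variation extends to $\beta_G$.
- **Ho and Maillard [7].** For $A(t)=t$ and $\beta>\beta_{\min}$, KL error $o(1)$ requires $e^{\Omega(\sqrt N)}$ queries.

For optimization, Addario-Berry and Maillard [1] found the polynomial-time threshold. Legrand and Maillard [9] analysed one algorithm, beam search, at subexponential budgets.

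### New results

For a step function $\lambda$ on $[0,1]$, let $V(\lambda)$ be the sum of its upward jumps. Define
$$F(\gamma)=\inf_{\lambda\ge1}\left\{\int_0^1\Big(\lambda\log2+\frac{\beta^2a}{2\lambda}\Big)dt+\gamma V(\lambda)\right\},$$
where the infimum is over step functions, and
$$\gamma^*=\max_{0\le t_1\le t_2\le1}\int_{t_1}^{t_2}\left(\frac{a(t)}2\min\Big\{\beta^2,\frac{\kappa^2}{\hat a(t)}\Big\}-\log2\right)dt .$$
We write "whp" for "with probability tending to one".

**Theorem 1 (KL divergence).** Fix $\beta>0$.

(a) For every $\gamma>0$,
$$N^{-1}\mathrm{KL}_N(e^{\gamma N})\longrightarrow F_\beta-F(\gamma).$$
The limit is positive if and only if $\gamma<\gamma^*$.

(b) We have $\gamma^*>0$ if and only if $\beta>\beta_G$. For every $\gamma<\gamma^*$, an algorithm with $\mathrm{KL}(\nu\|\mu)=o(N)$ in probability makes at least $e^{\gamma N}$ queries whp. Conversely, $e^{\gamma^*N+o(N)}$ queries suffice for expected error $O(N^{1/3})$.

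(c) Fix $\varepsilon>0$ and let $N^{1+\varepsilon}\le Q\le e^{N^{1/3}}$. If $\beta\le\beta_G$, then $\mathrm{KL}_N(Q)=O(N/\log^2Q)$. If $\beta_{\min}<\beta\le\beta_G$, then
$$\mathrm{KL}_N(Q)=\Theta(N/\log^2Q).$$

**Theorem 2 (total variation).** Fix $\beta>0$ and $\delta\in(0,1)$.

(a) If $\beta<\beta_{\min}$, then
$$Q_N=N^{\rho+o(1)},\qquad \rho=\frac{\beta_{\min}^2}{\beta_{\min}^2-\beta^2}.$$
If $\beta=\beta_{\min}$, then $Q_N$ grows faster than every polynomial.

(b) If $\beta_{\min}<\beta\le\beta_G$, then for large $N$,
$$cN^{1/3}\log^{2/3}N\le\log Q_N\le CN^{2/3}\log N.$$
Suppose also that $A$ is *uniformly concave*: $a(s)-a(t)\ge c_0(t-s)$ for all $s<t$ and some $c_0>0$. Then
$$\log Q_N=\Theta\big(N^{1/3}\log^{2/3}N\big).$$

(c) For every $\beta$, we have $\log Q_N=\gamma^*N+o(N)$.

Thus polynomial-time sampling in total variation is possible exactly when $\beta<\beta_{\min}$. Also, for every $\beta>\beta_{\min}$, no polynomial-time algorithm has KL error $o(N^\alpha)$ with $\alpha<1$.

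For example, take $A(t)=t^2$. Then $\gamma^*=(\beta^2-\log2)^2/(2\beta^2)$ for $\sqrt{\log2}\le\beta\le\kappa$, and sampling costs $2^{N/4+o(N)}$ queries for $\beta\ge\kappa$.

We do not determine the order of $\log Q_N$ at $\beta=\beta_{\min}$, or in Theorem 2(b) without uniform concavity.

### Method and credit

The main idea is that the cost of finding a path is governed by the largest rise of a log-likelihood walk along it.

Several ingredients come from earlier work. The change of measure is the usual spine method [10], and the exposure argument in Lemma 3 refines [1, 13]. Tubes of width $N^{1/3}$ and area-tilted walks appear in [5, 11, 12]. Sampling block by block comes from [6, 7], and sequential sampling with lookahead and size-biasing from [8]. Our random pruning is the "Russian roulette" of Monte Carlo simulation. The order $1/\log^2Q$ is the Brunet–Derrida correction [3, 9]. Non-monotone Parisi functionals were used for algorithms in [4].

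Constants $c,C>0$ may change from line to line. They depend on fixed parameters but not on $N$. Except in Lemma 4, $N$ is assumed large.

## 2. The likelihood walk

Write $v_k$ for the ancestor of $v$ at depth $k$, and $w\ge u$ if $w$ is in the subtree of $u$. Write $\mu(u)$ for the mass of the leaves in that subtree. For a sequence $x$ with $x_0=0$, put $\Delta x_k=x_k-x_{k-1}$ and define its *ascent*
$$D(x)=\max_{i\le j}(x_j-x_i).$$

Let $\Lambda=\max(1,\beta/\beta_{\min})$. A *profile* is a vector $\lambda\in[1,\Lambda]^N$, with the convention $\lambda_{N+1}=1$. Given a profile, put $\theta_k=\beta/\lambda_k$ and
$$S(u)=\sum_{k\le|u|}\Big(\theta_kY_{u_k}-\tfrac12\theta_k^2a_k-\log2\Big),\qquad s_k=\sum_{i\le k}\Big(\tfrac12\theta_i^2a_i-\log2\Big).$$
When the leaf $v$ is understood, we write $S_k=S(v_k)$ and $D(v)=D(S)$. We identify a set of increment sequences with the random set of leaves whose paths belong to it.

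Let $\widetilde{\mathbb P}$ be the law of independent variables $Y_k\sim\mathcal N(\theta_ka_k,a_k)$. Gaussian tilting gives
$$\mathbb E\sum_{|u|=k}e^{S(u)}f(Y_{u_1},\dots,Y_{u_k})=\widetilde{\mathbb E}f(Y_1,\dots,Y_k).\tag{1}$$
Under $\widetilde{\mathbb P}$, the process $S-s$ is a centred Gaussian walk with bounded step variances. Hence
$$\widetilde{\mathbb P}\big(\max_k|S_k-s_k|>x\big)\le2e^{-cx^2/N}.\tag{2}$$

Define
$$W^u_m=\sum_{w\ge u,\ |w|=|u|+m}e^{S(w)-S(u)},\qquad W^u=W^u_{N-|u|},\qquad W=W^{\rm root}.$$
The sequence $(W_m^u)_m$ is a positive martingale of mean one, so
$$\mathbb P\Big(\max_{w\ge u}(S(w)-S(u))>H\Big)\le\mathbb P\big(\max_mW^u_m>e^H\big)\le e^{-H}.\tag{3}$$

**Lemma 3.** For every profile, and every algorithm with running time $\tau$ and output $v$,
$$\mathbb P(\tau\le Q,\ D(v)>H)\le QNe^{-H}.$$

*Proof.* At each query, reveal all unrevealed increments on the path to the queried vertex, one at a time from the top. When a vertex is first reached, nothing below it has been revealed. The first event in (3) therefore has conditional probability at most $e^{-H}$ at that vertex. The first $Q$ queries reach at most $QN$ non-leaf vertices. Take a union bound. ∎

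Comparing the masses of $\{D\le H\}$ under $\nu$ and $\mu$ gives, for any sequence $H=H_N$,
$$\mathbb E\mu(D\le H)\to0\quad\Longrightarrow\quad Q_N\ge e^H/N^2\ \text{ for large }N.\tag{4}$$
For KL divergence we use the data-processing bound
$$\mathrm{KL}(\nu\|\mu)\ge\nu(B)\log(1/\mu(B))-\log2.\tag{5}$$

Finally, put
$$\mathcal P(\lambda)=\sum_{k=1}^N\Big(\lambda_k\log2+\frac{\beta^2a_k}{2\lambda_k}\Big),\qquad V(\lambda)=\sum_{k<N}(\lambda_{k+1}-\lambda_k)^+,\qquad d_k=\lambda_k-\lambda_{k+1}.$$
For every leaf,
$$\beta X_v=\mathcal P(\lambda)+\sum_k\lambda_k\Delta S_k=\mathcal P(\lambda)+S_N+\sum_kd_kS_k.\tag{6}$$
Moreover,
$$\sum_kd_kS_k=\int_1^\infty\sum_{k:\lambda_k>y}\Delta S_k\,dy\le(\Lambda-1)\max_{k\ge0}S_k+V(\lambda)D(v).\tag{7}$$
Indeed, split $\{k:\lambda_k>y\}$ into maximal intervals. An interval starting at $1$ contributes at most $\max S_k$. Every other interval contributes at most $D(v)$, and the number of these integrates over $y$ to $V(\lambda)$.

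## 3. The trade-off at finite $N$

Define the *value* of an algorithm as $\mathbb E[\beta\nu(X)+\operatorname{Ent}(\nu)]$, where $\nu(X)=\sum_v\nu(v)X_v$ and $\operatorname{Ent}$ is Shannon entropy. Let $\Phi_N(Q)$ be the supremum of the value over algorithms with at most $Q$ queries. Then
$$\mathrm{KL}_N(Q)=\mathbb E\log Z-\Phi_N(Q).$$

**Lemma 4.** Suppose a profile satisfies $s_k\le0$ for all $k$. Some algorithm makes at most $\exp(D(s)+CN^{1/3})$ queries and has value at least
$$\mathcal P(\lambda)+\sum_kd_ks_k-CN^{1/3}.$$
This holds for all $N\ge1$ and all variances $a_k\in[0,\bar a]$, with $C=C(\beta,\bar a)$.

*Proof.* Put $h=N^{1/3}$. Taking $\widetilde{\mathbb E}$ in (6) gives
$$\mathcal P(\lambda)+\sum_k d_ks_k=\beta\sum_k\theta_ka_k-s_N.$$
Let $K$ be a constant chosen below. Let $r$ be the first index at which $g:=\sum_{k\le r}\theta_k^2a_k/2\ge Kh$. Note that $\beta\theta_ka_k\le\Lambda\theta_k^2a_k$. If there is no such $r$, the right side above is at most $N\log2+2\Lambda Kh$, and a uniformly random leaf suffices. Otherwise,
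$$g\le Kh+C,\qquad \beta\sum_{k\le r}\theta_ka_k\le2\Lambda g,\qquad 2^r=e^{g-s_r}.$$

*The search.* Put $p_k=\exp(\max_{i\ge k}s_i)\le1$. Retain each vertex at depth $r$ independently with probability $p_r$. At depth $k>r$, retain each child of a retained vertex with probability $p_k/p_{k-1}$. These coins are independent of $X$.

Say that a vertex $w$ is *in the tube* if
$$|S(w_k)-S(w_r)-(s_k-s_r)|\le h\qquad(r\le k\le|w|).$$
Call a leaf $v$ *good* if it is in the tube and $X_v-X_{v_r}\ge\sum_{k>r}\theta_ka_k$. Explore all retained vertices in the tube, and output the lexicographically first retained good leaf.

By (1), the expected number of retained tube vertices at depth $k$ is at most
$$2^rp_ke^{-(s_k-s_r)+h}\le e^{D(s)+g+h}.$$
Abort after $e^{D(s)+Ch}$ queries, with $C$ so large that aborting has probability at most $N^{-2}$. If the search aborts or finds no leaf, output a fixed leaf.

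*Success probability.* For $|u|=r$, let $T_u$ be the sum of $e^{S(v)-S(u)}/p_N$ over retained good leaves $v\ge u$. Brownian motion stays in $[-h,h]$ up to time $t$ with probability at least $e^{-\pi^2t/(8h^2)}$. Under $\widetilde{\mathbb P}$, the tube is symmetric in the centred increments, so the endpoint condition costs at most a factor $2$. Thus $\mathbb ET_u\ge e^{-Ch}$.

Splitting pairs of leaves by their last common ancestor gives
$$\mathbb ET_u^2\le\sum_{k=r}^N\frac1{p_k}\,\mathbb E\sum_{\substack{w\ge u,\ |w|=k\\ w\text{ in the tube}}}e^{2(S(w)-S(u))}\le\sum_{k=r}^N\frac{e^{s_k-s_r+h}}{p_k}\le(N+1)e^{h-s_r}.$$
Hence $\mathbb P(T_u>0)\ge e^{s_r-C_0h}$, with $C_0$ independent of $K$. The $2^r=e^{g-s_r}$ variables $T_u$ are independent. Taking $K=C_0+1$, the total failure probability is at most $\exp(-e^h)+N^{-2}\le CN^{-2}$.

*Energy.* The choice of output does not depend on the first $r$ levels of increments, so $\mathbb EX_{v_r}=0$. By Cauchy–Schwarz, the fixed leaf contributes $O(1)$ to $\mathbb E(X_v-X_{v_r})$. Therefore
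$$\beta\,\mathbb EX_v\ge\beta\sum_k\theta_ka_k-Ch.$$

*Entropy.* Given $X$, let $q$ be the success probability. Any particular leaf is a successful output with probability at most $p_N=e^{s_N}$. Concavity of entropy gives
$$\operatorname{Ent}(\nu)\ge q\log(q/p_N)\ge-qs_N-1.$$
Since $|s_N|\le N\log2$, we get $\mathbb E\operatorname{Ent}(\nu)\ge-s_N-C$. ∎

**Proposition 5.** For $L\ge0$, let $\mathcal F_N(L)=\min_{\lambda\in[1,\infty)^N}\{\mathcal P(\lambda)+LV(\lambda)\}$. Then
$$\Phi_N(Q)\le\mathcal F_N(\log(eQN))+C,\qquad \Phi_N\big(e^{L+CN^{1/3}}\big)\ge\mathcal F_N(L)-CN^{1/3}.$$

*Proof.* Truncating $\lambda$ at $\Lambda$ increases neither $\mathcal P$ nor $V$, so the minimum is attained at a profile.

The Gibbs variational principle gives $\nu(S_N)+\operatorname{Ent}(\nu)\le\log W$. By (6) and (7), every probability measure $\nu$ on the leaves therefore satisfies
$$\beta\nu(X)+\operatorname{Ent}(\nu)\le\mathcal P(\lambda)+\log W+(\Lambda-1)\max_uS(u)+V(\lambda)\nu(D).\tag{8}$$
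We have $\mathbb E\log W\le0$, and (3) gives $\mathbb E\max_uS(u)\le1$. For an algorithm with at most $Q$ queries, integrating Lemma 3 gives $\mathbb E\nu(D)\le\log(eQN)$. This proves the first bound.

For the second, let $\lambda$ be a minimizing profile. Note that $\partial\mathcal P/\partial\lambda_k=-\Delta s_k$. Adding $\eta>0$ to $\lambda_{i+1},\dots,\lambda_j$ increases $V$ by at most $\eta$, and does not increase it if $i=0$. Optimality therefore gives $D(s)\le L$ and $s_j\le0$ for all $j$.

Replacing $\lambda-1$ by $(1\pm\eta)(\lambda-1)$ and differentiating at $\eta=0$ gives
$$LV(\lambda)=\sum_k(\lambda_k-1)\Delta s_k=\sum_kd_ks_k.$$
Now apply Lemma 4. ∎

## 4. The equilibrium profile

Let $\hat a_k$ be the slopes of the least concave majorant of $k\mapsto a_1+\dots+a_k$. **For the rest of the paper, the profile is**
$$\lambda_k=\max\big(1,\beta\sqrt{\hat a_k}/\kappa\big).$$
It is nonincreasing, so $V(\lambda)=0$ and $d_k\ge0$. Write $\mathcal P=\mathcal P(\lambda)$, and let $n$ be the number of indices with $\lambda_k>1$.

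For $k\le n$ we have $\Delta s_k=(a_k/\hat a_k-1)\log2$. On $[0,n]$, therefore, $s$ vanishes at the endpoints of the linear pieces of the majorant and is nonpositive between them. For $k>n$,
$$s_k\le\sum_{n<i\le k}(\beta^2\hat a_i/2-\log2)\le0.$$
Thus
$$s\le0,\qquad s_n=0,\qquad\sum_kd_ks_k=0.\tag{9}$$

By Lebesgue differentiation, $a_{\lceil tN\rceil}\to a(t)$ almost everywhere. The rescaled majorants converge uniformly to $\hat A$, so by concavity $\hat a_{\lceil tN\rceil}\to\hat a(t)$ almost everywhere. By bounded convergence, $\mathcal P/N$ converges and
$$D(s)/N\to\gamma^*.\tag{10}$$

Lemma 4, and (8) with $\nu=\mu$, give
$$\mathcal P-CN^{1/3}\le\mathbb E\log Z\le\mathcal P+C,\qquad \mathbb E(\log Z-\mathcal P)^+\le C.\tag{11}$$
Put $\omega=N^{1/3}\sqrt{\log N}$. By (11), Markov's inequality and (3), the event
$$\Omega=\{\log Z\ge\mathcal P-\omega\}\cap\{\max_uS(u)\le\log N\}$$
holds whp. On $\Omega$, (6) gives
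$$\mu(v)\le\exp\Big(\omega+S_N+\sum_kd_kS_k\Big)\le e^{2\omega+S_N}.\tag{12}$$
Consequently, for every set $B$ of increment sequences,
$$\mathbb E[\mu(B);\Omega]\le e^{2\omega}\,\widetilde{\mathbb P}(B).\tag{13}$$

**The case $\beta\le\beta_G$.** Recall that $a=\hat a$ almost everywhere on $\{A=\hat A\}$. On each component of $\{A<\hat A\}$, the function $\hat a$ is constant and equals the average of $a$.

If $\beta\le\beta_G$, both functions are at most $\kappa^2/\beta^2$ almost everywhere on these components. So there is $t_0$ such that, almost everywhere,
$$a=\hat a>\kappa^2/\beta^2\ \text{ on }(0,t_0),\qquad a\le\kappa^2/\beta^2\ \text{ on }(t_0,1).$$
We have $t_0>0$ when $\beta>\beta_{\min}$. The $a_k$ exceeding $\kappa^2/\beta^2$ form a nonincreasing initial segment. Hence
$$\lambda_k=\max\big(1,\beta\sqrt{a_k}/\kappa\big),\qquad \Delta s_k=0\ \ (k\le n),\qquad\Delta s_k\le0\ \ (k>n).\tag{14}$$

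**Proof of Theorem 1(b).** The integrand defining $\gamma^*$ is positive exactly where $a>\max(\hat a,\kappa^2/\beta^2)$. On every component of $\{A<\hat A\}$, the function $a$ exceeds the constant $\hat a$ on a set of positive measure. So $\gamma^*>0$ exactly when $a>\kappa^2/\beta^2$ on a positive-measure subset of some component. This is the condition $\beta>\beta_G$.

The algorithm is supplied by Lemma 4 and (9)–(11).

For the lower bound, suppose $\gamma^*>0$, fix a small $\eta>0$, and let $B=\{D\le(\gamma^*-\eta)N\}$. By (2), (10) and (13),
$$\mu(B)\le e^{-cN}\quad\text{whp}.\tag{15}$$
If the KL error is $o(N)$ in probability, (5) gives $\mathbb E\nu(B)\to0$. By Lemma 3,
$$\mathbb P\big(\tau\le e^{(\gamma^*-2\eta)N}\big)\le\mathbb E\nu(B)+Ne^{-\eta N}\to0.\qquad∎$$

Equations (4) and (15) also prove the lower bound in Theorem 2(c).

**Proof of Theorem 1(a).** The number $\mathcal F_N(\gamma N)/N$ is the infimum defining $F(\gamma)$, restricted to step functions with jumps on the grid $\mathbb Z/N$. Rounding the jump locations of a fixed step function shows that it converges to $F(\gamma)$.

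The function $F$ is finite and concave, hence continuous on $(0,\infty)$, and $\mathcal F_N$ is nondecreasing. Proposition 5 therefore gives $\Phi_N(e^{\gamma N})/N\to F(\gamma)$. By part (b), $F_\beta-F(\gamma)$ is positive for $\gamma<\gamma^*$ and zero for $\gamma>\gamma^*$. Continuity covers $\gamma=\gamma^*$. ∎

**Proof of the upper bound in Theorem 1(c).** Split the levels into $\lceil N/\ell\rceil$ blocks of length at most $\ell=\lfloor c\log^3Q\rfloor$. Run the algorithm of Lemma 4 in each block, starting from the output of the previous block.

By (14), the restricted profile in each block has $s\le0$, $D(s)=0$ and $\sum(\lambda_k-1)\Delta s_k=0$. The total cost is at most $Ne^{C\ell^{1/3}}$, which is at most $Q$ for small $c=c(\varepsilon)$.

Values add over blocks, by the chain rule for entropy and the independence of different levels. The total value is at least $\mathcal P-CN\ell^{-2/3}$. Now use (11). ∎

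## 5. Lower bounds for $\beta_{\min}<\beta\le\beta_G$

Here $D(s)=0$, so large ascents must come from fluctuations. We show that they occur by deforming the Gibbs path.

**Lemma 6.** If $\beta_{\min}<\beta\le\beta_G$ and $1\le H\le\sqrt N$, then
$$\mathbb E[\mu(D\le H);\Omega]\le2\exp\Big(-\frac{cN}{H^2}\,e^{-CH^{3/2}/\sqrt N}\Big).$$

*Proof.* Put
$$\ell=\big\lceil\min(H^2,\sqrt{HN})\big\rceil,\qquad J=\lfloor t_0N/(4\ell)\rfloor,\qquad m=2\ell J.$$
Then $J\ge cN/H^2$ and $JH\ge cN^{2/3}$. For $k\le m$, the numbers $\sigma_k=\sqrt{a_k}$ are nonincreasing and at least $\kappa/\beta$, and $\lambda_k\ge1+c$.

*Paths with very negative $S_m$.* If $D\le H$ and $S_m<-JH$, then $S_k<-(J-1)H$ for every $k\ge m$. Also $\sum_{k\ge m}d_k=\lambda_m-1\ge c$. By (12) and (1), these paths contribute at most
$$e^{2\omega-c(J-1)H}\le e^{-cJ}.$$
It remains to bound $\mathbb E\mu(B)$ for $B=\{D\le H,\ S_m\ge-JH\}$.

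*Monotonicity.* Fix a leaf $v$. The averaged law of the Gibbs path has density
$$2^N\,\mathbb E[\mu(v)\mid Y_{v_1},\dots,Y_{v_N}]$$
with respect to the original Gaussian law of these increments. With all increments off the path fixed,
$$\mu(v)=\frac{e^{\beta X_v}}{e^{\beta X_v}+\sum_{k<N}e^{\beta X_{v_k}}Z'_k}$$
for positive constants $Z_k'$. So the density does not decrease when we lower intermediate values $X_{v_k}$ and keep $X_v$ fixed.

Under the original law, the variables $x_k=\Delta S_k=\kappa Y_{v_k}/\sigma_k-\kappa^2$, for $k\le m$, are independent. Each has density proportional to $\exp(-x-x^2/(2\kappa^2))$.

*Usable blocks.* Split $\{1,\dots,m\}$ into $J$ blocks, each with two halves of length $\ell$. Call a block *usable* if:

- the increment of $S$ over each half lies in $[-12H,H]$;
- $\sigma$ decreases across the block by at most $4\sqrt{\bar a}/J$.

On $B$, the $2J$ half-block increments are at most $H$ and sum to at least $-JH$. So at most $J/4$ of them are below $-12H$. At most $J/4$ blocks violate the second condition. Every path in $B$ thus has at least $J/2$ usable blocks.

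*The deformation.* In a usable block, let $r$ be the sum of $\sigma_k$ over the second half divided by the sum over the first half. Then $1-C/J\le r\le1$. Add $g_k=-14rH/\ell$ to each $x_k$ in the first half, and $g_k=14H/\ell$ to each $x_k$ in the second half.

This lowers $X_{v_k}$ inside the block and leaves the other path values unchanged. The logarithm of the Gaussian density decreases by
$$\sum_k\Big(g_k+\frac{2g_kx_k+g_k^2}{2\kappa^2}\Big)\le C\Big(\frac{H\ell}N+\frac{H^2}\ell\Big)\le\Gamma:=C\Big(1+\frac{H^{3/2}}{\sqrt N}\Big).$$
After the deformation, the increment of $S$ over the second half exceeds $H$.

*Counting.* For a set $I$ of blocks, let $B_I$ consist of the paths in $B$ for which all blocks in $I$ are usable. Deforming these blocks is a translation $T_I$. The sets $T_IB_I$ are disjoint, because $I$ is exactly the set of blocks whose second-half increment exceeds $H$ in the image. Therefore
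$$1\ge\sum_I\mathbb E\mu(T_IB_I)\ge\sum_Ie^{-\Gamma|I|}\,\mathbb E\mu(B_I)\ge(1+e^{-\Gamma})^{J/2}\,\mathbb E\mu(B).$$
The lemma follows. ∎

**Proof of the lower bound in Theorem 1(c).** Take $H=\log(QN^2)\le2N^{1/3}$. Lemma 6 and Markov's inequality give $\mu(D\le H)\le e^{-cN/H^2}$ whp. Lemma 3 gives $\nu(D\le H)\ge1/2$ whp, uniformly over algorithms with $Q$ queries. By (5), the KL error is at least $cN/\log^2Q$ whp, and hence also in expectation. ∎

**Proof of the lower bound in Theorem 2(b).** Take $H=c_1N^{1/3}\log^{2/3}N$ with $c_1$ small. The bound in Lemma 6 is then at most $2\exp(-N^{1/4})$. Apply (4). ∎

## 6. A total variation sampler at every temperature

Consider two conditions on a sequence $H=H_N\ge0$:
$$\widetilde{\mathbb P}(S_j-S_i>H)\le N^{-4}\quad\text{for all }n\le i\le j\le N,\tag{A}$$
$$\mathbb E\mu\big(\min_{k\le n}S_k<-H\big)\to0.\tag{B}$$

Condition (A) implies
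$$\mathbb E[W^u;\,W^u>N^3e^H]\le CN^{-2}\qquad(|u|\ge n).\tag{16}$$
To see this, expand the first factor $W^u$ as a sum over leaves $v$, and condition on the increments from $u$ to $v$. The conditional mean of $W^u$ is at most $\sum_{k\ge|u|}e^{S_k-S_{|u|}}$. By Markov's inequality and (1), the left side of (16) is at most
$$\widetilde{\mathbb P}\Big(\max_{k\ge|u|}(S_k-S_{|u|})>H\Big)+(N+1)N^{-3}.$$

**Lemma 7.** If (A) and (B) hold, then $\log Q_N\le H+4\omega$ for large $N$.

*Proof.* Put $L=H+3\omega$ and
$$p(u)=\min\Big\{1,\ \exp\big(L+\min_{k\le|u|}S(u_k)\big)\Big\}.$$
Retain the root. Query each child $u'$ of a retained vertex $u$, and retain it with probability $p(u')/p(u)$. Output a retained leaf with probability proportional to $e^{\beta X_v}/p(v)$. If there is none, output a fixed leaf.

Since $p(u)\le e^{L+S(u)}$, the expected number of queries is $O(Ne^L)$. Aborting at $N^2e^L$ queries changes the expected error by $o(1)$, so we analyse the algorithm without this cutoff.

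Given $X$, the random measure $\hat\mu(v)=\mu(v)\mathbf 1_{\{v\text{ retained}\}}/p(v)$ has mean $\mu$. Let $T$ be its total mass. Normalizing $\hat\mu$ changes it by $|T-1|$ in $\ell^1$, also when $T=0$. Hence
$$\|\nu-\mu\|_1\le\mathbb E\big[|T-1|\ \big|\ X\big].$$

Call a leaf *regular* if $\min_{k\le n}S_k\ge-H$ and $W^{v_j}\le N^3e^H$ for all $j\ge n$.

*Irregular leaves have small mass.* Let $|u|\ge n$, and condition on all increments except those strictly below $u$. Since $\theta_k=\beta$ below $u$,
$$\mu(u)=\frac{\alpha W^u}{\alpha W^u+\alpha'}$$
for constants $\alpha>0$ and $\alpha'\ge0$. Thus $\mu(u)/W^u$ is decreasing in $W^u$. Chebyshev's association inequality, applied under the size-biased law of $W^u$, gives
$$\mathbb E[\mu(u);\,W^u>N^3e^H]\le\mathbb E[\mu(u)]\;\mathbb E[W^u;\,W^u>N^3e^H].$$
Sum over $u$, and use (16) and (B). The expected Gibbs mass of irregular leaves tends to zero. Their contribution to $\mathbb E|T-1|$ is at most twice this mass.

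*Regular leaves have small variance.* Suppose $v$ is regular and $p(v_k)<1$. Then $p(v_k)=e^{L+S_j}$ for some $j\in(n,k]$. On $\Omega$, (12) gives
$$\mu(v_k)\le\mu(v_j)\le e^{2\omega+S_j}W^{v_j}\le N^3e^{-\omega}p(v_k).$$
Given $X$, two leaves $v,v'$ with last common ancestor $w$ are both retained with probability $p(v)p(v')/p(w)$. So on $\Omega$, the conditional variance of the regular part of $T$ is at most
$$\sum_{v\text{ regular}}\mu(v)\sum_{k=0}^N\mu(v_k)\Big(\frac1{p(v_k)}-1\Big)\le(N+1)N^3e^{-\omega}\to0.$$
Since $\mathbb P(\Omega)\to1$, we conclude that $\mathbb E\,\mathrm{TV}(\nu,\mu)\to0$. ∎

Take $H=D(s)+2N^{2/3}\log N$. Condition (A) follows from (2). By (9), $s_k\ge-D(s)$ for $k\le n$, so (B) follows from (2) and (13). Therefore
$$\log Q_N\le D(s)+CN^{2/3}\log N.$$
With (10), this completes Theorem 2(c). With (14), it proves the general upper bound in Theorem 2(b).

## 7. Uniformly concave covariance

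Assume that $A$ is uniformly concave and $\beta>\beta_{\min}$. Then $a_k-a_{k+1}\ge c/N$. Put
$$H=KN^{1/3}\log^{2/3}N,\qquad\text{so that}\qquad H^{3/2}/\sqrt N=K^{3/2}\log N.$$
Here $K$ is a large constant, and the constants $c,C$ in this section do not depend on it. We verify (A) for $H$ and (B) for $6H$. Since $\omega=o(H)$, Lemma 7 then completes Theorem 2(b).

**Condition (A).** For $k>n$ we have $\Delta s_k\le-c(k-n-1)/N$. So for $n\le i<j$ and $m=j-i$,
$$\widetilde{\mathbb P}(S_j-S_i>H)\le\exp\big(-c(H+m^2/N)^2/m\big)\le e^{-cH^{3/2}/\sqrt N}\le N^{-4}.$$
In particular, (16) holds.

**Condition (B).** We represent the Gibbs path as an area-tilted walk and then rule out high excursions.

*Step 1: a change of variables.* For $k\le n$, put
$$U_k=-\sum_{i\le k}\lambda_i\Delta S_i,\qquad b_k=\frac1{\lambda_{k+1}}-\frac1{\lambda_k}.$$
Then $b_k\ge0$, $\sum b_k\le1$, and $b_k\ge c/N$ for $1\le k<n$. Under $\widetilde{\mathbb P}$, $U$ is a centred Gaussian walk with step variances in $[\kappa^2,\beta^2\bar a]$. Summation by parts gives
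$$-S_k=\frac{U_k}{\lambda_k}-\sum_{i<k}b_iU_i,\qquad -U_k=\lambda_kS_k+\sum_{i<k}d_iS_i.\tag{17}$$
On $\Omega$, the second identity gives $U_k\ge-\Lambda\log N$. The first then gives $-S_k\le U_k^++\Lambda\log N$.

It therefore suffices to show that a Gibbs sample has $\max_{k\le n}U_k\le5H$ whp. By (13), it satisfies $\max_k|\Delta U_k|\le N^{1/5}$ whp.

*Step 2: an exact representation.* Put $Z^\circ=Ze^{-\mathcal P}$ and fix $u$ at depth $n$. Group the leaves by where they leave the path to $u$. By (6),
$$Z^\circ=\sum_{k=0}^{n-1}e^{-U_k}R_k+e^{-U_n}W^u,\qquad \mu(u)=\frac{e^{-U_n}W^u}{Z^\circ}.$$
Here $R_k$ is the sum of $\exp(\sum_{i>k}\lambda_i\Delta S_i)$ over the leaves whose last common ancestor with $u$ is $u_k$. The variables $R_0,\dots,R_{n-1},W^u$ and the path $U$ are independent.

Since $\lambda$ is nonincreasing, the argument for (7) gives $R_k\le(\max_mW^{u_k}_m)^\Lambda$. Thus $\mathbb P(R_k>N^{2\Lambda})\le N^{-2}$ by (3).

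Given $X$, let $t$ be exponential with rate $Z^\circ$, independently of the Gibbs sample. Then $t\le e^{2\omega}$ whp. The density $Z^\circ e^{-tZ^\circ}$ cancels the denominator of $\mu(u)$. Also, $-S_n-U_n=-\sum_{k\le n}b_kU_k$ by (17). Using (1), the law of the sampled path $U$ given $t$, averaged over $X$, is therefore
$$\pi_t(dU)\ \propto\ \widetilde{\mathbb P}(dU)\prod_{k=1}^ne^{-b_kU_k}\psi_k(U_k),$$
where
$$\psi_k(x)=\mathbb E\exp(-te^{-x}R_k)\quad(k<n),\qquad\psi_n(x)=\mathbb E\big[W^u\exp(-te^{-x}W^u)\big].$$
All these functions take values in $(0,1]$. The tail bound for $R_k$ and (16) give
$$\psi_k(x)\ge1-CN^{-2}\qquad(x\ge2H,\ t\le e^{2\omega}).\tag{18}$$

*Step 3: reduction to one excursion.* Fix $t\le e^{2\omega}$. Suppose $U_k>5H$ and all steps of $U$ have size at most $N^{1/5}$. Let $I=\{i+1,\dots,j-1\}$ be the maximal interval in $\{0,\dots,n\}$ that contains $k$ and on which $U>4H$. We allow $j=n+1$. Then $U_i$, and also $U_j$ if $j\le n$, lie in $[4H-N^{1/5},4H]$.

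Fix $i,j,k$, put $m=|I|$, and condition on values of $U$ outside $I$ that have this boundary property. Under $\widetilde{\mathbb P}$ we can write $U=\phi+G$ on $I$, where $\phi$ is deterministic with values in $[4H-N^{1/5},4H]$. The process $G$ is a Brownian bridge from $0$ to $0$, or a Brownian motion if $j=n+1$. It is observed at times whose gaps lie in $[\kappa^2,\beta^2\bar a]$.

Let $E=\{U>4H\text{ on }I,\ U_k>5H\}$. Its conditional $\pi_t$-probability is
$$\frac{\mathbb E_G[M;E]}{\mathbb E_G[M]},\qquad M=\prod_{l\in I}e^{-b_l(U_l-4H)}\psi_l(U_l).\tag{19}$$

*Step 4: the denominator.* If $-H\le G\le1$, then (18) and $\sum b_l\le1$ give $M\ge c$. Put $w=H+1$, and let $T$ be the duration of the bridge or motion, so $c\le T\le Cm$. The bridge stays in $(-H,1)$ with probability
$$\sqrt{2\pi T}\,\frac2w\sum_{r\ge1}\sin^2(r\pi/w)\,e^{-r^2\pi^2T/(2w^2)}.$$
The motion does so with probability at least $\sin(\pi/w)e^{-\pi^2T/(2w^2)}$. In both cases,
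$$\mathbb E_GM\ge cN^{-3}e^{-Cm/H^2}.\tag{20}$$

*Step 5: the numerator.* On $E$ we have $G>0$ on $I$, $G_k>H$, and
$$M\le e^{CmN^{-4/5}}e^{-\mathcal A},\qquad\mathcal A=\frac cN\sum_{l\in I,\ l<n}|G_l|.$$
The law of the bridge on $I$ has density at most $C\sqrt N$ with respect to the free walk. At the cost of this factor, we may assume $G$ is free. We use two estimates.

First, consider a group of $\lceil N^{2/3}\rceil$ consecutive indices. Given the past, the sum of $G_l$ over the group is Gaussian with variance at least $cN^2$. So the group contributes at least a positive constant to $\mathcal A$ with conditional probability at least $1/2$. Hence
$$\mathbb Ee^{-\mathcal A}\le Ce^{-cmN^{-2/3}}.$$

Second, let $\ell=\lceil\sqrt{HN}\rceil$ and suppose $G_k>H$. Either $G_k-G_l>H/2$ for some $l\in[\max(i,k-\ell),k)$, or the $\ell$ indices before $k$ all lie in $I$ and satisfy $G_l\ge H/2$. The first event has probability at most $e^{-cH^2/\ell}$. The second forces $\mathcal A\ge cH\ell/N$. Hence
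$$\mathbb E[e^{-\mathcal A};G_k>H]\le2N^{-cK^{3/2}}.$$

Take the geometric mean of these two bounds and use (20). The ratio (19) is at most
$$N^{C-cK^{3/2}}\exp\Big(m\big(CN^{-4/5}+CH^{-2}-cN^{-2/3}\big)\Big)\le N^{-4}$$
for large $K$ and $N$. A union bound over $i,j,k$ proves (B). ∎

## 8. High temperature: proof of Theorem 2(a)

For $\beta\le\beta_{\min}$ we have $\lambda\equiv1$ and $\mu(u)=e^{S(u)}W^u/W$. We use two standard inequalities.

- *Von Bahr–Esseen:* $\mathbb E|\sum\xi_i|^r\le2\sum\mathbb E|\xi_i|^r$ for independent centred $\xi_i$ and $1\le r\le2$.
- *Burkholder:* $\|\sum\xi_i\|_q\le C_q\|(\sum\xi_i^2)^{1/2}\|_q$ for martingale differences $\xi_i$ and $q>1$.

Suppose $\beta<\beta_{\min}$ and put $q=\beta_{\min}^2/\beta^2$, so that $\rho=1+1/(q-1)$. For $1\le r\le q$,
$$\widetilde{\mathbb E}e^{(r-1)\Delta S_k}\le2^{-(r-1)(1-r/q)}.\tag{21}$$
Fix $r\in(1,\min(2,q))$. Apply von Bahr–Esseen conditionally to each increment of the martingale $W^u_m$, and use (1) and (21). Uniformly in $u$ and $m$,
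$$\|W^u-W^u_m\|_r\le Ce^{-cm}.\tag{22}$$
In particular, $\mathbb P(W^u\ge1/2)\ge c$ by Hölder's inequality. For each fixed $k$,
$$W\ge\min_{|u|=k}e^{S(u)}\cdot\max_{|u|=k}W^u,$$
and the maximum is below $1/2$ with probability at most $(1-c)^{2^k}$. So $1/W$ is tight, and
$$W\ge1/\log N\quad\text{whp}.\tag{23}$$

### Upper bound

The algorithm descends one level at a time, choosing each step by rejection sampling. Let $m=\lceil C_1\log N\rceil$ and $B=N^{1/(q-1)}(\log N)^{C_2}$, with $C_1$ and then $C_2$ large. Near the leaves, replace $m$ by the remaining depth.

*One trial at $u$.* For $w\ge u$, put
$$p(w)=\exp\min_{u\le w'\le w}\big(S(w')-S(u)\big).$$
Starting from $u$, run the pruning of Lemma 7 with this $p$ for $m$ levels. Put $z(w)=e^{S(w)-S(u)}/p(w)$ if $w$ is retained, and $z(w)=0$ otherwise. Let $T_k$ be the sum of $z$ at distance $k$ below $u$.

If $T_m\le B$, select a bottom vertex $w$ with probability $z(w)/B$. In all remaining cases, reject. Repeat independent trials until a vertex is selected, and move to the child of $u$ above it.

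*A moment bound.* By (1) and (21),
$$\mathbb E\sum_{|w|=|u|+k}z(w)^q=\widetilde{\mathbb E}\max_{0\le i\le k}e^{(q-1)(S_{|u|+k}-S_{|u|+i})}\le k+1.$$
Thus $\|\max z\|_q\le Cm^2$. In breadth-first order, the quantities $z(w0)+z(w1)-z(w)$ are martingale differences with sum $T_m-1$. Their squares sum to at most $C(\max z)\sum_kT_k$, and $\|T_k\|_q\le\|T_m\|_q$. The Burkholder and Cauchy–Schwarz inequalities give
$$\|T_m\|_q\le1+Cm^{3/2}\|T_m\|_q^{1/2}.$$
Hence $\|T_m\|_q\le Cm^3$.

*Error in one step.* The Gibbs path moves from $u$ to its child $ui$ with probability proportional to $x_i=e^{S(ui)-S(u)}W^{ui}$. The algorithm does so with probability proportional to
$$y_i=\mathbb E\Big[\mathbf 1_{\{T_m\le B\}}\sum_{w\ge ui,\ |w|=|u|+m}z(w)\ \Big|\ X\Big].$$
Put $e_u=\|x-y\|_1$, which depends only on the increments below $u$. By (22) and the moment bound,
$$\mathbb Ee_u\le Ce^{-cC_1\log N}+Cm^{3q}B^{1-q}\le\frac1{N\log^2N}.$$
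Since $x_0+x_1=W^u$, the two step laws differ by at most $e_u/W^u$ in total variation. Call $u$ *bad* if $y_0+y_1<W^u/2$. A bad vertex satisfies $2e_u/W^u\ge1$.

*Total error and cost.* Couple the two paths step by step. Stop when they separate or reach a bad vertex. Given $X$, they are together at $u$ with probability at most $\mu(u)$. The probability of stopping is therefore at most
$$\sum_{|u|<N}\mu(u)\frac{2e_u}{W^u}=\frac2W\sum_{|u|<N}e^{S(u)}e_u.$$
Its expectation on the event (23) is at most $2/\log N$.

Given $X$, a trial has expected cost at most $2\sum_{k<m}W^u_k$ and succeeds with probability $(y_0+y_1)/B$. By Wald's identity, the expected cost before stopping is at most
$$\frac{4B}W\sum_{|u|<N}e^{S(u)}\sum_{k<m}W^u_k.$$
Its expectation on the event (23) is $O(NB\log^2N)$. Abort after $NB\log^3N=N^{\rho+o(1)}$ queries. The expected total variation error then tends to zero. ∎

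### Lower bound

Now allow $\beta\le\beta_{\min}$. Lemma 3 loses a factor $N$ by revealing whole paths, so we use a finer exposure.

Fix $y>\beta_{\min}$, $\alpha\in(0,1)$ and a small $\eta>0$. Put
$$\ell=\Big\lceil\frac{2\alpha\log N}{\bar a(y-\beta)^2}\Big\rceil,\qquad R=\frac{y^2-\beta_{\min}^2}{(y-\beta)^2}.$$
Split the levels $1,\dots,N$ into *slabs* of $\ell^4$ levels. Call a full slab *heavy* if the average of $a_k$ over it is at least $(1-\eta)\bar a$. By Lebesgue differentiation, at least $cN/\ell^4$ slabs are heavy.

Call $u$ *lucky* if the levels $|u|,\dots,|u|+\ell$ lie in one heavy slab and some descendant $w$ at distance $\ell$ satisfies $X_w-X_u\ge y\bar a\ell$.

*Gibbs paths contain lucky vertices.* Each heavy slab contains $\ell$ consecutive levels, not including its first, with total variance at least $(1-2\eta)\bar a\ell$. Under $\widetilde{\mathbb P}$, the increment over these levels exceeds $y\bar a\ell$ with probability at least $N^{-\alpha-C\eta}$, where $C$ does not depend on $\eta$. Different slabs are independent, so all of them fail with probability at most $\exp(-N^{1-\alpha-C\eta})$.

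If $\beta<\beta_{\min}$, then (1) and (23) show that the Gibbs path contains a lucky vertex whp. If $\beta=\beta_{\min}$ and $\alpha=1/2$, the same follows from (13).

*Algorithms rarely find them.* Suppose $\alpha R>1$ and the budget is $Q\le N^{\alpha R-\eta}$. Each query adds a possibly empty path of new vertices to the tree spanned by the earlier queries. This path hangs from an old vertex $z$. Cut it into *pieces* along the slabs. To *open* a piece is to reveal all its increments.

Answer the query as follows.

1. Open the old piece containing $z$, if there is one and it is not already open.
2. Go through the new pieces from the top. Open those that do not span a full slab; there are at most two. For each other piece, reveal only the sum of its increments.

By induction, this information determines the queried value. At the end, open one at a time all remaining pieces that meet the output path. In total, at most $3Q+N$ pieces are opened.

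Each sum revealed in step 2 is, given the past, a centred Gaussian of variance at most $\bar a\ell^4$. There are at most $QN$ of them. So whp they are all at most $C\ell^2\sqrt{\log N}$ in absolute value.

Consider a piece in a heavy slab just before it is opened. Nothing branching from it within the slab has been revealed, since that would have opened it. Within the slab, the only possible information about the piece and its descendants is therefore the sum along the piece.

Suppose this sum is either unrevealed or obeys the bound above. Take $u$ in the piece, and a descendant $w$ at distance $\ell$ in the same slab. Conditionally, $X_w-X_u$ is Gaussian with variance at most $\bar a\ell$ and mean at most
$$\frac{\bar a\ell}{(1-\eta)\bar a\ell^4}\,C\ell^2\sqrt{\log N}\le1.$$
Since $\log2=\bar a\beta_{\min}^2/2$, the conditional probability that the piece contains a lucky vertex is at most
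$$\ell^4\,2^\ell\exp\Big(-\frac{(y\bar a\ell-1)^2}{2\bar a\ell}\Big)\le C\ell^4N^{-\alpha R}.$$
A union bound over the openings shows that whp the output path contains no lucky vertex. Hence $\mathbb E\,\mathrm{TV}(\nu,\mu)\to1$, and $Q_N>N^{\alpha R-\eta}$ for large $N$.

If $\beta<\beta_{\min}$, take $y=\beta_{\min}^2/\beta$, which gives $R=\rho$, and let $\alpha\uparrow1$ and $\eta\downarrow0$. If $\beta=\beta_{\min}$, take $\alpha=1/2$ and let $y\downarrow\beta$, so that $R\to\infty$. This completes the proof of Theorem 2. ∎
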